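\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{\C^{\times}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\git}{/\!\!/}
\newcommand{\one}{\mathbf{1}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\mf}{\mathfrak}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}

\begin{document}

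\title{A short proof of the classification of type $A$ character varieties with symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy and Schedler determined when the identity component of the $G$-character variety of a compact Riemann surface has a projective symplectic resolution, for $G$ reductive of type $A$. We give a short proof of their theorem. In every negative case we exhibit a single point at which a resolution fails to exist. The dimension estimates come from one induction on centralizers of matrices. In genus two, twist flows reduce the construction of the resolution to a computation at the trivial representation.
\end{abstract}

\keywords{symplectic resolution, character variety, factorial singularity}

\maketitle

\section{Introduction}

Goldman \cite{Go1} showed that the smooth part of the character variety of a surface group is symplectic. It is natural to ask whether the singularities can be resolved so that the form remains symplectic. For groups of type $A$ the question was answered by Bellamy and Schedler \cite{BS}. The purpose of this article is to give a simpler proof of their classification.

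We first fix notation. Let
$$
\pi=\Bigl\langle a_1,b_1,\dots,a_g,b_g \ \Big|\ \prod_i a_ib_ia_i^{-1}b_i^{-1}\Bigr\rangle
$$
be the fundamental group of a compact Riemann surface of genus $g\ge 1$. A representation of $\pi$ is written as a tuple $(A_1,B_1,\dots,A_g,B_g)$. For a connected complex reductive group $G$, put
$$
\Y(G,g)=\Hom(\pi,G)^\circ\git G,
$$
where $\Hom(\pi,G)^\circ$ is the connected component of the trivial representation $\one$. We say that $G$ has \emph{type $A$} if every simple ideal of its Lie algebra is some $\mf{sl}_n$.

\begin{thm}[{\cite[Theorem 1.10]{BS}}]\label{t:main}
Let $G$ be a nonabelian connected reductive group of type $A$, with derived subgroup $K$. These three statements are equivalent.
\begin{itemize}
\item[(a)] $\Y(G,g)$ has a projective symplectic resolution.
\item[(b)] $\Y(K,g)$ has a projective symplectic resolution.
\item[(c)] Either $g=1$ and $K$ is a direct product of groups $\SL_{n_j}$ and copies of $\PGL_2$, or $g=2$ and $K$ is a direct product of copies of $\SL_2$.
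\end{itemize}
\end{thm}

In \cite{BS}, the group $G$ is presented as the quotient of $H\times K$ by a finite central subgroup that injects into the torus $H$. This makes $K$ the derived subgroup, so the two formulations agree. Our argument also recovers the following result.

\begin{cor}[{\cite[Theorem 1.1]{BS}}]\label{c:symp}
For $G$ of type $A$, the variety $\Y(G,g)$ is irreducible and has symplectic singularities in the sense of \cite{Be2}.
\end{cor}

\subsection{Construction of the resolutions}
The positive half of Theorem \ref{t:main} rests on three cases.

\begin{prop}\label{p:exist}
Each of $\Y(\SL_2,2)$, $\Y(\SL_n,1)$ and $\Y(\PGL_2,1)$ has a projective symplectic resolution that is equivariant for twisting by central characters of $\pi$.
\end{prop}

The two genus one cases are classical. For $\Y(\SL_2,2)$ we blow up the singular locus, as in \cite{BS}. There the singularities are identified using the local theory of $2$-Calabi--Yau algebras and of quiver varieties. We observe instead that Goldman's twist flows \cite{Go2} move every singular point arbitrarily close to $\one$. At $\one$, a substitution in a free Lie algebra makes the equations quadratic. The resulting cone is the one resolved by Kaledin--Lehn \cite{KL} and Lehn--Sorger \cite{LS}, and we include a proof of what we need about it.

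\subsection{The obstruction}
A variety has no projective symplectic resolution if it has a $\Q$-factorial singular point at which the singular locus has codimension at least three (Lemma \ref{l:obstruction}). Whenever (c) fails, we find such a point on $\Y(G,g)$, or on a variety \'etale over it. There are three cases.
\begin{enumerate}
\item If $g\ge2$ and some simple factor $\mf{sl}_n$ has $(n,g)\neq(2,2)$, the point is trivial in that factor and general in the others.
\item If $g=2$ and $K$ is a proper quotient of $\SL_2^m$, it is an explicit irreducible representation by monomial matrices.
\item If $g=1$, it is an explicit diagonal representation.
\end{enumerate}
The last two points are finite quotient singularities. For the first we follow the strategy of Kaledin--Lehn--Sorger \cite{KLS} and of \cite{BS}, which deduces factoriality from a theorem of Grothendieck on complete intersections.

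\subsection{Earlier proofs}
For $\SL_n$, the proof in \cite{BS} uses Simpson's normality theorem \cite[\S 11]{Si}, the dimension estimates of Crawley-Boevey and Shaw for multiplicative preprojective algebras, Dr\'ezet's criterion, and the openness of the factorial locus. Here these are replaced by Propositions \ref{p:dim} and \ref{p:factorial}. For general $G$, that article constructs $\Q$-factorial terminalizations, proves that the singularities are formally conical, and appeals to Namikawa's theory of Poisson deformations. Our choice of points makes these three steps unnecessary. In particular, we neither use nor reprove the results of \cite{BS} on global $\Q$-factoriality and on terminalizations.

Later work extends the theory to other types. Herbig, Schwarz and Seaton \cite{HSS} obtain symplectic singularities and factoriality for $g\geq 2$ by means of jet schemes. Shu \cite{Shu} classifies the components that have symplectic resolutions when $g\ge2$, and when $g=1$ and $G$ is almost simple. For $g \ge 2$ he takes the existence statement from \cite{BS} and again uses terminalizations. For $g=1$ he often finds a point with no local resolution, as we do in Lemma \ref{l:fix1}, but he refers to \cite{BS} for type $A$ groups with several simple factors. See also \cite{FGZ} for other types in genus one.

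Apart from standard algebraic geometry and classical invariant theory, our proof of Theorem \ref{t:main} quotes Goldman's form and bracket, Grothendieck's theorem, Artin approximation, the Hilbert--Chow resolution, and the semismallness of symplectic resolutions. Each is stated where it is used. Section \ref{s:sl} treats $\SL_n$, Section \ref{s:general} treats general $G$, and Appendix \ref{s:app} recalls the obstruction.

\subsection*{Conventions}
As in \cite{BS}, varieties are reduced and quasi-projective over $\C$. Fix a nondegenerate invariant symmetric bilinear form on $\mf g=\operatorname{Lie}G$. Goldman's form $\omega$ is given at a general point $\rho$ of $\Y(G,g)$ by the cup product on $H^1(\pi,\mf g_\rho)$. It is therefore compatible with products and isogenies of groups. It is also invariant under \emph{twisting}, that is, multiplying $\rho$ by a homomorphism from $\pi$ to the center of $G$.

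Let $Y$ be an irreducible normal variety with a rational $2$-form $\omega$. From now on, a \emph{symplectic resolution} is a \emph{projective} birational morphism $f\colon X\to Y$ with $X$ smooth and $f^*\omega$ symplectic on all of $X$. If one exists, then $\omega$ is symplectic on the smooth locus of $Y$, because $f$ is an isomorphism away from codimension two in $Y$. Symplectic resolutions pull back along \'etale maps.

\section{Character varieties for special linear groups}\label{s:sl}

In this section $\Y=\Y(\SL_n,g)$. By Procesi's theorem \cite{Pr}, the ring $\C[\Y]$ is generated by the functions $\tr_\gamma(\rho)=\tr\rho(\gamma)$ for $\gamma\in\pi$. The open subset $\Y_\irr$ of irreducible representations is smooth, and $\omega$ is symplectic on it \cite{Go1,Sik}.

\subsection{Dimension estimates}
Assume $g\ge2$, and put
$$
d_n=(2g-1)n^2+1,\qquad \delta_n=(2g-3)(2n-2).
$$
For $n\ge2$ we have $\delta_n\ge2$, and $\delta_n\ge4$ unless $(n,g)=(2,2)$.

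Let $R_n=\Hom(\pi,\GL_n)$ be the scheme-theoretic fiber over $1$ of the product of commutators $\GL_n^{2g}\to\SL_n$. Each of its components has dimension at least $d_n$. At $\rho\in R_n$, the cokernel of the differential of this map is $H^2(\pi,\mf{sl}_n)$. By Poincar\'e duality it is dual to $H^0(\pi,\mf{sl}_n)$, the space of traceless endomorphisms of $\rho$. So $R_n$ is smooth of dimension $d_n$ away from the closed set $E_n$ of representations with a nonscalar endomorphism.

We bound $\dim E_n$ by an induction over centralizers. An induction of this kind is used in \cite[\S 3]{KLS} for the zero fiber of a quadratic moment map. It works directly on $R_n$, and it reduces to one inequality if we use only idempotent and square-zero endomorphisms.

\begin{prop}\label{p:dim}
We have $\dim E_n\le d_n-\delta_n$. Consequently $R_n$ has pure dimension $d_n$.
\end{prop}

\begin{proof}
The set $E_1$ is empty. Let $n\ge2$, and assume that $\dim R_k\le d_k$ for $0\le k<n$, where $R_0$ is a point.

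Let $y$ be a nonscalar endomorphism of $\rho$. If $y$ has two distinct eigenvalues, let $x$ be one of its spectral projections. If it has a single eigenvalue $\lambda$, let $x$ be the last nonzero power of $y-\lambda$. Then $x$ commutes with $\rho$, its rank $r$ satisfies $0<r<n$, and $x^2=x$ or $x^2=0$. Such matrices form finitely many conjugacy classes, so we may fix the class of $x$.

The centralizer of $x$ in $\GL_n$ is $P=U\rtimes(\GL_a\times\GL_b)$, with $U$ unipotent of dimension $u$, where
$$
(a,b,u)=\begin{cases}(r,\ n-r,\ 0)&\text{if }x^2=x,\\ (r,\ n-2r,\ 2rn-3r^2)&\text{if }x^2=0.\end{cases}
$$
In both cases $a,b<n$, the class of $x$ has dimension $e=2r(n-r)$, and $u+1\le e$. The fibers of $\Hom(\pi,P)\to R_a\times R_b$ have dimension at most $2gu$, and $a^2+b^2=n^2-e-u$. Hence the set of representations commuting with some conjugate of $x$ has dimension at most
$$
e+2gu+d_a+d_b\ =\ d_n-(2g-2)e+(u+1)\ \le\ d_n-(2g-3)e .
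$$
As $e\ge 2n-2$, this proves the first claim. Since $\delta_n>0$, no component of $R_n$ lies in $E_n$, and the second claim follows.
\end{proof}

\begin{cor}\label{c:normal}
Let $n,g\ge2$.
\begin{enumerate}
\item $\Hom(\pi,\SL_n)^\circ$ is an irreducible normal local complete intersection. Its singular locus has codimension at least $\delta_n$.
\item $\Y$ is irreducible and normal of dimension $(2g-2)(n^2-1)$. The complement of $\Y_\irr$ has codimension at least $\delta_n$.
\end{enumerate}
\end{cor}

\begin{proof}
Multiplication $\Hom(\pi,\SL_n)\times(\Cs)^{2g}\to R_n$ is a finite \'etale cover of schemes, being a base change of $(\SL_n\times\Cs)^{2g}\to\GL_n^{2g}$. So the scheme $\Hom(\pi,\SL_n)$ has pure dimension $(2g-1)(n^2-1)$ and is smooth outside codimension $\delta_n$. It is cut out locally in $\SL_n^{2g}$ by $n^2-1$ equations, hence is a local complete intersection. As $\delta_n\ge2$, it is normal by Serre's criterion, and its connected components are irreducible. This proves (1), and shows that $\Y$ is irreducible and normal.

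The representations with $B_1=\dots=B_g=1$ form a connected family $\SL_n^g$. It contains $\one$ and, as $g\ge2$, an irreducible representation. Hence $\Y_\irr$ is dense and $\dim\Y=(2g-2)(n^2-1)$.

The irreducible classes in $R_k\git\GL_k$ form a variety of dimension $d_k-(k^2-1)=(2g-2)k^2+2$. So the sums of $s\ge2$ irreducibles of dimensions $n_1,\dots,n_s$, with $\sum n_i=n$, form a family of dimension at most
$$
(2g-2)\sum_i n_i^2+2s\ \le\ (2g-2)\bigl((n-1)^2+1\bigr)+2n\ =\ \dim\Y+2g-\delta_n.
$$
The map $\Y\times(\Cs)^{2g}\to R_n\git\GL_n$ has finite fibers and preserves reducibility, so (2) follows.
\end{proof}

\subsection{The trivial representation}

\begin{lem}\label{l:singular}
Let $n,g\ge2$. Then $\omega$ is symplectic on the smooth locus of $\Y$, and $\one$ is a singular point of $\Y$.
\end{lem}

\begin{proof}
The complement of $\Y_\irr$ has codimension at least two. So $\omega$ extends to the smooth locus, and its top power has no zeros there. Goldman's formula \cite[\S 3]{Go2} says that, for loops $\alpha,\beta$ in general position, the Poisson bracket is given up to a constant by
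$$
\{\tr_\alpha,\tr_\beta\}=\sum_{p\in\alpha\cap\beta}\pm\Bigl(\tr_{\alpha_p\beta_p}-\frac1n\tr_\alpha\tr_\beta\Bigr),
$$
where $\alpha_p\beta_p$ is the product of the two loops based at $p$. Every term vanishes at $\one$. Since traces generate $\C[\Y]$, all brackets vanish at $\one$. This cannot happen at a point of a symplectic manifold of positive dimension.
\end{proof}

\subsection{The case $(n,g)=(2,2)$}
Let $V=\C^4$, with its standard symplectic form $\langle\, ,\rangle$. View $q\in\Sym^2V$ as a map $V^*\to V$, and set
$$
N=\{q\in\Sym^2V \mid \im q\text{ is isotropic}\}.
$$
Every $q\in N$ has rank at most two. Let $N_1\subset N$ be the locus of rank at most one. The next lemma is known \cite{KL,LS}.

\begin{lem}\label{l:cone}
The singular locus of $N$ is $N_1$. Near a point of rank one, $N$ is analytically isomorphic to $\C^4\times(\C^2/{\pm1})$. The blowup of $N$ along $N_1$ is smooth of dimension six, and its fiber over $0$ has dimension three.
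\end{lem}

\begin{proof}
Let $\widetilde N$ be the variety of pairs $(q,L)$ with $L\subset V$ Lagrangian and $q\in\Sym^2L$. It is a vector bundle of rank three over the three-dimensional Lagrangian Grassmannian. The projection $\widetilde N\to N$ is surjective. It is an isomorphism over $N\setminus N_1$, where $L=\im q$.

The ideal of the Veronese cone $N_1$ is generated by the $2\times2$ minors of $q$. These are the coordinates of $\Lambda^2q\in\Sym^2(\Lambda^2V)$, so the blowup is the closure of the graph of $q\mapsto[\Lambda^2q]$ on $N\setminus N_1$. Now $[\Lambda^2q]$ is the image of the plane $\im q$ under the Pl\"ucker embedding followed by the quadratic Veronese embedding. Hence the blowup is $\widetilde N$.

Near a point of rank one, choose $\xi\in V^*$ with $q(\xi,\xi)\ne0$, and put $v=q(\xi)/\sqrt{q(\xi,\xi)}$ for a fixed branch of the root. Completing the square, we can write $q\in N$ as $v^2+u^2$. Here $u$ is determined up to sign and is subject only to $\xi(u)=\langle u,v\rangle=0$. These two linear conditions are independent, since $\xi(v)\neq0=\langle v,v\rangle$. So $N$ is locally a bundle with fiber $\C^2/{\pm1}$ over an open subset of $V$. In particular it is singular along $N_1$.
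\end{proof}

The quadratic model in the next lemma goes back to Goldman and Millson \cite{GM}. We obtain it from the substitution that Massuyeau uses to construct symplectic expansions \cite[\S 2]{Ma}.

\begin{lem}\label{l:model}
The analytic germs $(\Y(\SL_2,2),\one)$ and $(N,0)$ are isomorphic.
\end{lem}

\begin{proof}
In the completed free Lie algebra on $x_1,y_1,x_2,y_2$, put
$$
w=\log\prod_{i=1}^2 e^{x_i}e^{y_i}e^{-x_i}e^{-y_i},\qquad \mu=[x_1,y_1]+[x_2,y_2].
$$
The lowest term of $w-\mu$ has some degree $k\ge3$. Like any Lie polynomial of degree $k$, it has the form $\sum_i([u_i,y_i]+[x_i,v_i])$ with $u_i,v_i$ of degree $k-1$. The substitution $x_i\mapsto x_i-u_i$, $y_i\mapsto y_i-v_i$ removes this term, and otherwise changes $w$ only in degrees above $k$. Repeating this, we obtain in the limit an automorphism that takes $w$ to $\mu$.

Now evaluate in $\mf{sl}_2$. In exponential coordinates, the formal neighborhood of $\one$ in $\Hom(\pi,\SL_2)$ is given by $w=0$. It is therefore $\SL_2$-equivariantly isomorphic to the formal neighborhood of $0$ in the scheme $F=\mu^{-1}(0)\subset\mf{sl}_2^4$. Taking invariants of a reductive group commutes with completion at a fixed point. So the completions of $\Y$ at $\one$ and of $F\git\SL_2$ at $0$ are isomorphic. In particular, the cone $F\git\SL_2$ is reduced.

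A point of $\mf{sl}_2^4=\mf{sl}_2\otimes V$ is a linear map $\phi\colon\mf{sl}_2^*\to V$. The bracket $\Lambda^2\mf{sl}_2\to\mf{sl}_2$ is an isomorphism, and it identifies $\phi^*\langle\,,\rangle$ with $\mu(\phi)$. So $\phi\in F$ exactly when $\im\phi$ is isotropic. The group $\SL_2$ acts through $\SO_3$. By the first fundamental theorem for $\SO_3$, the invariants are generated by the entries of $\phi\phi^{t}\in\Sym^2V$ and the $3\times3$ minors of $\phi$. The minors vanish at all points of $F$, so $\phi\mapsto\phi\phi^t$ is a closed embedding of $F\git\SL_2$ in $N$. It is surjective, because any $q\in N$ equals $v^2+u^2$ for some $u,v\in\im q$.

Thus $F\git\SL_2\cong N$. Finally, analytic germs with isomorphic completions are isomorphic, by Artin approximation \cite[Corollary 1.6]{Ar}.
\end{proof}

\begin{lem}\label{l:flow}
Any reducible point of $\Y(\SL_2,2)$ can be moved into any given analytic neighborhood of $\one$ by a holomorphic automorphism of $\Y(\SL_2,2)$.
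\end{lem}

\begin{proof}
Write $A^0=A-\frac12\tr A$. For $t\in\C$, consider the two moves
$$
(A,B)\mapsto(A,Be^{tA^0}),\qquad (A,B)\mapsto(Ae^{tB^0},B),
$$
applied to one of the pairs $(A,B)=(A_i,B_i)$. These are twist flows \cite{Go2}. They preserve $ABA^{-1}B^{-1}$, and are inverted by $t\mapsto-t$. Since $(A^0)^2=\frac14(\tr A)^2-1$, the matrix $e^{tA^0}$ is a combination of $1$ and $A$ whose coefficients are entire functions of $\tr A$. So each trace function pulls back to a holomorphic function of traces, and the moves induce holomorphic automorphisms of $\Y$.

Represent the given point by diagonal matrices, and treat the two pairs separately. If $A\neq\pm1$, then $Be^{tA^0}$ runs through the whole diagonal torus. We can thus make $B$ as close to $1$ as we like, with $B\ne\pm1$, and then use the second move to make $A=1$. The case $B\neq\pm1$ is symmetric. If $A$ and $B$ are both $\pm1$, twist by signs to make them both $1$.
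\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exist} for $\Y(\SL_2,2)$]
Let $f\colon X\to\Y$ be the blowup of the reduced singular locus. Every algebraic automorphism of $\Y$ lifts to $X$. By Lemmas \ref{l:model} and \ref{l:flow}, each singular point of $\Y$ has an analytic neighborhood isomorphic to an open subset of $N$. So $X$ is smooth, by Lemma \ref{l:cone}.

Outside a discrete set $\Delta\subset\Y$, the singularities have the form $\C^4\times(\C^2/{\pm1})$. At such a point, $\omega$ lifts to an invariant form on an open subset of $\C^4\times\C^2$. The lift is symplectic away from codimension two, hence everywhere. It follows that $f^*\omega$ is symplectic over this point. Indeed, in the chart $(p,s)=(x^2,y/x)$ on the blowup of $\C^2/{\pm1}$, the forms $x\,dx$, $y\,dx$, $x\,dy$, $y\,dy$ are regular, and $dx\wedge dy=\frac12\,dp\wedge ds$ has no zeros. Lastly, $f^{-1}(\Delta)$ has codimension three in $X$, so $f^*\omega$ is regular and nondegenerate there as well.
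\end{proof}

\subsection{The genus one case}
Let $S=\Cs\times\Cs$, with the form $\omega_S=d\log a\wedge d\log b$. Let $T_n\subset\SL_n$ be the diagonal torus. We identify $T_n\times T_n$ with the set of $(p_1,\dots,p_n)\in S^n$ such that $\prod p_k=1$. The following is well known.

\begin{lem}\label{l:genus1}
Restriction gives an isomorphism $\Y(\SL_n,1)\cong(T_n\times T_n)/\mf S_n$.
\end{lem}

\begin{proof}
Two commuting matrices can be triangularized together, so every orbit closure in $\Hom(\pi,\SL_n)$ meets $T_n\times T_n$. Hence this variety is connected, and restriction of invariant functions is injective. It is surjective because the $\mf S_n$-invariant functions on $S^n$ are generated by the power sums $\sum_k a_k^ib_k^j$, for $i,j\in\Z$. On $T_n\times T_n$ these agree with $\tr(A^iB^j)$.
\end{proof}

For general $\rho\in T_n\times T_n$ we have $H^1(\pi,\mf{sl}_n)=H^1(\pi,\operatorname{Lie}T_n)$. So, up to a constant that we may ignore, $\omega$ is induced by the sum of the forms $\omega_S$ on $S^n$.

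\begin{proof}[Proof of Proposition \ref{p:exist} for $\Y(\SL_n,1)$]
We use the generalized Kummer construction \cite[\S 7]{Be1}. For a smooth symplectic surface $S$, the Hilbert--Chow map $\Hilb^nS\to S^n/\mf S_n$ is a symplectic resolution \cite{Fo}, \cite[\S 6]{Be1}. In our case it commutes with translations by $S$. Let $X$ be the preimage of $\Y\subset S^n/\mf S_n$.

The translation map $\Y\times S\to S^n/\mf S_n$ is \'etale, being the base change of the $n$-th power map $S\to S$ along the product map $S^n/\mf S_n\to S$. It pulls the symplectic form back to $\omega+n\,\omega_S$, and the Hilbert--Chow map back to $X\times S\to\Y\times S$. Hence $X\to\Y$ is a symplectic resolution. Twisting is translation by the $n$-torsion of $S$, so it lifts to $X$.
\end{proof}

\subsection{Factoriality}
Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA2} states that a local complete intersection is locally factorial if its singular locus has codimension at least four. We pass to the quotient by a local form of the classical argument that invariants of a connected semisimple group inherit unique factorization; compare \cite[\S 3]{PV}.

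\begin{prop}\label{p:factorial}
Let $n,g\ge2$ with $(n,g)\ne(2,2)$, and let $p$ be a point of a smooth irreducible affine variety $M$. Then the local ring of $\Y\times M$ at $(\one,p)$ is factorial.
\end{prop}

\begin{proof}
Let $R=\Hom(\pi,\SL_n)^\circ\times M$, with $\SL_n$ acting trivially on $M$. By Corollary \ref{c:normal}(1) and Grothendieck's theorem, $R$ is locally factorial. Put $\mathcal A=\C[R]$ and $\mathcal B=\mathcal A^{\SL_n}=\C[\Y\times M]$. Let $\mf m\subset\mathcal A$ be the ideal of the fixed point $x=(\one,p)$.

Take $0\ne b\in\mathcal B$, and write $\dv b=\sum k_iD_i$ with $D_i$ prime divisors of $R$. Since $\SL_n$ is connected, it preserves each $D_i$. The ideal $I_i$ of $D_i$ is locally principal, so $I_i/\mf mI_i$ is a one-dimensional representation of $\SL_n$, hence trivial. By complete reducibility, some invariant $f_i\in I_i$ generates $I_i$ at $x$. Then $\dv f_i=D_i+D_i'$, where $D_i'$ is effective, $\SL_n$-stable, and misses $x$. Invariants separate disjoint closed stable subsets, so some $h\in\mathcal B$ vanishes on every $D_i'$ and not at $x$.

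In $\mathcal A_h$, each $f_i$ is a prime or a unit, and $b/\prod f_i^{k_i}$ is an invariant unit. Since $f_i\mathcal A_h\cap\mathcal B_h=f_i\mathcal B_h$, each $f_i$ is also a prime or a unit in $\mathcal B_h$, and therefore in the local ring of $\Y\times M$ at $(\one,p)$. So every nonzero element of that local ring is a unit times a product of primes.
\end{proof}

\section{Arbitrary type $A$ groups}\label{s:general}

Let $G$ be connected reductive of type $A$, with derived subgroup $K$, and let $H$ be the identity component of its center. Let $\widetilde K=\prod_{i=1}^m\SL_{n_i}$, with all $n_i\ge2$, be the universal cover of $K$. Then
$$
G=(H\times\widetilde K)/Z,\qquad K=\widetilde K/C,\qquad C=Z\cap\widetilde K,
$$
for a finite central subgroup $Z$. We first express $\Y(G,g)$ as a finite quotient. We then find the two quotient singularities announced in the introduction, and finally prove the theorem.

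\subsection{Reduction to the $\SL$ case}
The following lemma is standard, and appears also in \cite[\S 3]{BS}.

\begin{lem}\label{l:isogeny}
If $G'$ is connected reductive and $Z'\subset G'$ is finite and central, then $\Y(G'/Z',g)=\Y(G',g)/(Z')^{2g}$, where $(Z')^{2g}=\Hom(\pi,Z')$ acts by twisting.
\end{lem}

\begin{proof}
The map $(G')^{2g}\to(G'/Z')^{2g}$ is an \'etale Galois cover with group $(Z')^{2g}$. The preimage of $\Hom(\pi,G'/Z')$ consists of the tuples whose product of commutators lies in the finite set $Z'$. So $\Hom(\pi,G')^\circ$ is one of its connected components. This component contains $(T')^{2g}$ for a maximal torus $T'$. It therefore contains $(Z')^{2g}$, and so is stable under that group. Its quotient is thus $\Hom(\pi,G'/Z')^\circ$. Now take invariants under conjugation.
\end{proof}

In particular,
\begin{equation}\label{e:quot}
\Y(G,g)=\Bigl(H^{2g}\times\prod_{i=1}^m\Y(\SL_{n_i},g)\Bigr)\Big/Z^{2g}.
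\end{equation}
By Corollary \ref{c:normal} and Lemma \ref{l:genus1}, this variety is irreducible and normal. In genus one the formula becomes
\begin{equation}\label{e:torus}
\Y(G,1)=(T\times T)/W,\qquad T=\Bigl(H\times\prod_iT_{n_i}\Bigr)\Big/Z,\qquad W=\prod_i\mf S_{n_i}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:exist} for $\Y(\PGL_2,1)$]
Here $T\cong\Cs$, and $W$ acts by inversion. By \eqref{e:torus}, $\Y(\PGL_2,1)$ is a surface with four $A_1$ singularities, and blowing them up gives a symplectic resolution. Equivariance is vacuous, as the center is trivial.
\end{proof}

\subsection{Fixed points in genus two}

\begin{lem}\label{l:fix2}
If $\widetilde K=\SL_2^m$ and $C\ne1$, then $\Y(G,2)$ has no symplectic resolution.
\end{lem}

\begin{proof}
Let $\Y_\irr$ be the irreducible locus of $\Y(\SL_2,2)$, which is smooth of dimension six. Let $\sigma\colon\pi\to\{\pm1\}$ be a nontrivial character. If $\sigma$ fixes the class of an irreducible $\rho$, then $J\rho J^{-1}=\sigma\rho$ for some nonscalar matrix $J$. By Schur's lemma $J^2$ is scalar, so after rescaling and conjugating we may take $J=\diag(1,-1)$. Each generator of $\pi$ then maps to a diagonal or an antidiagonal element of $\SL_2$, as prescribed by $\sigma$. Such tuples form a four-dimensional family, and the diagonal torus acts on its irreducible members with one-dimensional orbits. So the fixed locus of $\sigma$ in $\Y_\irr$ has dimension at most three.

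Put $M=H^4\times\Y_\irr^m$. An element $1\ne z\in Z^4$ either translates $H^4$ nontrivially, or twists some factor $\Y_\irr$ by a nontrivial character. In both cases its fixed locus in $M$ has codimension at least three.

Now let $\rho$ be given by
$$
A_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad A_2=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad B_1=B_2=1 .
$$
It is irreducible, and it lies in the identity component because $B_1=B_2=1$. Conjugation by $J$ changes the sign of $A_1$ and fixes the other three matrices. Hence for $1\neq c\in C$, the element $(c,1,1,1)\in Z^4$ fixes $(1,\rho,\dots,\rho)\in M$. By Corollary \ref{c:finite}, the open subset $M/Z^4$ of $\Y(G,2)$ has no symplectic resolution.
\end{proof}

\subsection{Fixed points in genus one}

\begin{lem}\label{l:fix1}
If $K$ is not a direct product of special linear groups and copies of $\PGL_2$, then $\Y(G,1)$ has no symplectic resolution.
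\end{lem}

\begin{proof}
The fixed locus of $1\neq w\in W$ in $T\times T$ has codimension at least four, unless $w$ is a transposition in one factor. So it suffices to find $\bar s\in T$ whose stabilizer in $W$ is nontrivial and contains no transposition. Corollary \ref{c:finite} then applies to \eqref{e:torus} at the point $(\bar s,1)$.

When $n_i=2$, let $\epsilon_i\in\widetilde K$ be $-1$ in the $i$-th factor and $1$ in the others. Let $I$ be the set of such $i$ with $\epsilon_i\in C$. By the hypothesis on $K$, the elements $\epsilon_i$ with $i\in I$ do not generate $C$. Hence there is $1\ne c=(c_i)\in C$ with $c_i=1$ for all $i\in I$. Define $s=(s_i)\in\prod_iT_{n_i}$ by
$$
s_i=\begin{cases}\diag(2,1/2)&\text{if }i\in I,\\ \lambda_i\diag(1,\zeta_i,\dots,\zeta_i^{n_i-1})&\text{if }i\notin I,\end{cases}
$$
where $\zeta_i$ is a primitive $n_i$-th root of unity and the scalar $\lambda_i$ makes the determinant $1$. Let $\bar s$ be the image of $s$ in $T$.

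Multiplication by $c_i$ permutes the entries of $s_i$. So $cs=w(s)$ for some $w\in W$. This $w$ is nontrivial and fixes $\bar s$.

Suppose that a transposition $\tau\in\mf S_{n_i}$ fixes $\bar s$. Then $\tau(s)s^{-1}\in Z\cap\widetilde K=C$. This element is trivial outside the $i$-th factor. In that factor its entries are $z,z^{-1},1,\dots,1$, where $z\ne1$ is a ratio of two entries of $s_i$. As it is central, we must have $n_i=2$ and $z=-1$. Thus it equals $\epsilon_i$, and $i\in I$. But then $z=4^{\pm1}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
It is enough to show that (a) and (c) are equivalent. Applying this to $K$ in place of $G$ then gives the equivalence of (b) and (c).

Assume (c). Taking products in Proposition \ref{p:exist}, we get a symplectic resolution $X\to\Y(K,g)$ that is equivariant for twisting. The kernel $Z'$ of $H\times K\to G$ is finite and central, and it injects into $H$. So $(Z')^{2g}$ acts freely and symplectically on $H^{2g}\times X$. By Lemma \ref{l:isogeny}, the quotient is a symplectic resolution of $\Y(G,g)$.

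Assume that (c) fails. If $g=1$, apply Lemma \ref{l:fix1}. If $g=2$ and every $n_i$ equals $2$, then $C\neq1$ and Lemma \ref{l:fix2} applies. In the remaining case $g\ge2$, and after renumbering $(n_1,g)\ne(2,2)$. Write \eqref{e:quot} as $\Y(G,g)=(\Y_1\times\Y')/Z^{2g}$, with $\Y_1=\Y(\SL_{n_1},g)$. Let $U\subset\Y_1\times\Y'$ be the open set on which $Z^{2g}$ acts freely, so that $U\to\Y(G,g)$ is \'etale.

The twists of the trivial representation are distinct fixed points of conjugation, so they give distinct points of $\Y_1\times\Y'$. Hence $U$ contains the trivial representation. It therefore contains a point $y=(\one,p)$ with $p$ a smooth point of $\Y'$. The point $y$ is singular by Lemma \ref{l:singular}. Its local ring is factorial by Proposition \ref{p:factorial}. Near $y$ the singular locus has codimension at least four, by Corollary \ref{c:normal}(2). By Lemma \ref{l:obstruction}, $U$ has no symplectic resolution, and so neither does $\Y(G,g)$. \qed

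\subsection{Proof of Corollary \ref{c:symp}}
Irreducibility was noted after \eqref{e:quot}. If $g=1$ or $(n,g)=(2,2)$, then $\Y(\SL_n,g)$ has a symplectic resolution, and hence symplectic singularities. Otherwise it is normal, its smooth locus is symplectic, and its singular locus has codimension at least four. By Flenner's theorem \cite{Fl}, every $2$-form on the smooth locus of such a variety extends to any resolution. So each factor in \eqref{e:quot} has symplectic singularities. This property passes to products, and to quotients by finite groups preserving the form \cite[Proposition 2.4]{Be2}. \qed

\appendix
\section{The obstruction at a point}\label{s:app}

Both statements below are known; compare \cite[Corollary 1.3]{Fu} and \cite{Ve}. We prove them in the pointwise form used above. We need the fact that a symplectic resolution $X\to Y$ is semismall, meaning that $\dim X\times_YX=\dim X$ \cite[Lemma 2.11]{Ka}.

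\begin{lem}\label{l:obstruction}
Let $y$ be a singular point of an irreducible normal variety $Y$. Suppose that every Weil divisor has a positive multiple that is principal near $y$, and that near $y$ the singular locus has codimension at least three. Then $Y$ has no symplectic resolution.
\end{lem}

\begin{proof}
Suppose that $f\colon X\to Y$ is one. Shrink $Y$ around $y$ so that its singular locus has codimension at least three. Over the smooth locus, $f$ is \'etale because $f^*\omega$ is nondegenerate, so it is an isomorphism there. If the image of a prime divisor $E\subset X$ has codimension $k$, then $\dim E\times_YE\ge\dim X+k-2$. Semismallness gives $k\le2$. Hence no divisor of $X$ lies over the singular locus, and $f$ identifies the Weil divisors of $X$ with those of $Y$.

Let $D$ be an $f$-ample divisor. After shrinking $Y$ again, a positive multiple of $f_*D$ is principal, and hence so is the same multiple of $D$. The fibers of $f$ are therefore finite. As $Y$ is normal, $f$ is an isomorphism. This contradicts the singularity of $y$.
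\end{proof}

\begin{cor}\label{c:finite}
Let a finite group $\Gamma$ act on a smooth irreducible variety $M$. Suppose that $p\in M$ has stabilizer $\Gamma_p\ne1$, and that the fixed locus of each nontrivial element of $\Gamma_p$ has codimension at least three at $p$. Then $M/\Gamma$ has no symplectic resolution.
\end{cor}

\begin{proof}
Near the image $y$ of $p$, the quotient is analytically isomorphic to $T_pM/\Gamma_p$. This is smooth outside codimension three. It is singular at the origin by the Chevalley--Shephard--Todd theorem, since $\Gamma_p$ acts faithfully and contains no pseudo-reflection. If $D$ is a prime divisor through $y$, its preimage in $M$ has a single equation $\phi$ near the finite set $\Gamma p$. The invariant function $\prod_{\gamma\in\Gamma}\gamma\phi$ then cuts out a positive multiple of $D$ near $y$. So Lemma \ref{l:obstruction} applies.
\end{proof}

\end{document}
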